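\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cv}{^{\smile}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathfrak A}
\newcommand{\cB}{\mathfrak B}
\newcommand{\sP}{\mathsf p}
\newcommand{\sQ}{\mathsf q}
\newcommand{\sR}{\mathsf r}
\newcommand{\sC}{\mathsf c}
\DeclareMathOperator{\dir}{dir}

\begin{document}

\title[Group representability is undecidable]{Group representability of finite relation algebras is undecidable}
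\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether a finite relation algebra embeds in the complex algebra of a group, even when the algebra is known to be integral and representable. From a domino system we construct a finite, integral, representable relation algebra. It has a representation over a free group if the dominoes tile the plane, and otherwise it has no representation with a transitive automorphism group. Hence McKenzie's class of permutational algebras is also undecidable relative to the representable algebras. A commutative variant of the construction shows that representability over the integers is undecidable, as is representability over any class of groups with a non-periodic member.
\end{abstract}

\maketitle

\section{Introduction}

The subsets of a group form a relation algebra, its \emph{complex algebra}, under the Boolean operations together with the setwise product and inverse. The algebras that embed in such complex algebras are the \emph{group relation algebras}. They are among the oldest examples of relation algebras~\cite{JT}, and they remain a standard source of representations for particular finite algebras \cite{Comer,AM,ABCCC,Alm}. For a finite algebra, the question is combinatorial: can some group be partitioned into finitely many sets whose products obey a prescribed table?

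Every group relation algebra is representable by binary relations and is \emph{integral}, meaning that its identity is an atom. It is also \emph{permutational}: it has a representation whose automorphism group is transitive on points. Thus we have inclusions
\[
\text{group}\ \subseteq\ \text{permutational}\ \subseteq\ \text{integral representable}\ \subseteq\ \text{integral},
\]
and all three are known to be strict. Lyndon obtained nonrepresentable integral algebras from projective geometry~\cite{Lyndon}. McKenzie proved that the first class is not finitely axiomatisable relative to the second~\cite{McKenzie}, and Andr\'eka, D\"untsch, and N\'emeti proved that the second is not finitely axiomatisable relative to the third~\cite{ADN}.

On the algorithmic side, Hirsch and Hodkinson proved that representability of finite relation algebras is undecidable~\cite{HH01}. (See \cite{HJ} for many weaker signatures.) Their algebras are not integral, so none of them is a group relation algebra. To our knowledge, it has remained open whether the finite group relation algebras, or the finite permutational algebras, can be recognised by an algorithm.

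Our main result is that they cannot, and that knowing the algebra to be representable does not help (Theorem~\ref{t:main} and Corollary~\ref{c:main}). This strengthens the theorem of Andr\'eka, D\"untsch, and N\'emeti from first-order logic to any logic whose sentences can be effectively evaluated on finite algebras (Corollary~\ref{c:logic}). We also prove that representability over the single group $\Z$ is undecidable (Theorem~\ref{t:Z}), and deduce the same for every class of groups with a non-periodic member, for example the abelian groups (Corollary~\ref{c:classes}).

Several ingredients have precedents. From \cite{HH01} we take the idea of writing a tiling on the edges between a sequence of `rows' and a sequence of `columns'. Singling out a set of points by their relations to \emph{two} fixed points is a device from the rainbow construction~\cite{HH02}. The description of affine planes by their directions is Lyndon's~\cite{Lyndon}, and the step-by-step construction of group-invariant structures is in the spirit of \cite{Comer,CJ}. The additional mechanism here is a choice that the algebra cannot see. Each of its representations has an affine plane of order~$9$ as a quotient, and must contain either a tiling or an isomorphism from that plane to a fixed plane with too little symmetry.

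\subsubsection*{Structure of paper}
Section~\ref{s:prelim} fixes terminology and states the facts about planes and dominoes that we use.

In Section~\ref{s:algebra} we associate a finite algebra $\cA(\cD)$ with each domino system~$\cD$.

In Section~\ref{s:build} we show that $\cA(\cD)$ is always representable (Proposition~\ref{p:rep}), and representable over a free group when $\cD$ tiles the plane (Proposition~\ref{p:free}).

Section~\ref{s:converse} analyses arbitrary representations of $\cA(\cD)$ and completes the proof of Theorem~\ref{t:main}.

Section~\ref{s:Z} treats the integers.

\section{Tables, planes, and dominoes}\label{s:prelim}

We refer to \cite{HH02} for the general theory of relation algebras. All our algebras are finite and integral, so we can describe them by their atoms.

\begin{definition}
A \defn{table} is a finite set of \defn{types}, with a distinguished type $1'$, an involution $a\mapsto a\cv$ fixing $1'$, and a set of \defn{consistent} triples of types. We require that $(1',a,b)$ be consistent exactly when $b=a\cv$, and that the consistent triples be closed under \defn{rotation} $(a,b,c)\mapsto(b,c,a)$ and \defn{reversal} $(a,b,c)\mapsto(c\cv,b\cv,a\cv)$.
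\end{definition}

The algebra of a table is the Boolean algebra of all sets of types, with identity $1'$, converse $\cv$, and the additive composition determined by
\[
c\le a\mathbin;b\iff (a,b,c\cv)\text{ is consistent}.
\]
Every finite integral relation algebra arises in this way, and we use the same name for a table and its algebra. Whether the algebra of a table satisfies the relation algebra axioms is clearly decidable.

\begin{definition}
A \defn{representation} of a table is a nonempty set $X$ with a map $\tau$ from $X\times X$ to types such that:
\begin{enumerate}[label=(R\arabic*)]
\item $\tau(y,x)=\tau(x,y)\cv$, and $\tau(x,y)=1'$ if and only if $x=y$;
\item\label{R2} $(\tau(x,y),\tau(y,z),\tau(z,x))$ is consistent for all $x,y,z$;
\item\label{R3} if $(\tau(x,y),b,c)$ is consistent, there is a \defn{witness} $z$ with $\tau(y,z)=b$ and $\tau(z,x)=c$.
\end{enumerate}
It is \defn{permutational} if the permutations of $X$ preserving $\tau$ act transitively. It is a representation \defn{over a group} $G$ if $X=G$ and $\tau(gx,gy)=\tau(x,y)$ for all $g,x,y$.
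\end{definition}

A table has a representation if and only if its algebra is a representable relation algebra. It has a representation over $G$ if and only if its algebra embeds in the complex algebra of $G$, the embedding being $a\mapsto\{g\mid\tau(1,g)=a\}$.

Let $\Delta=\{0,1,\dots,10\}$, and call its members \defn{directions}. By a \defn{plane} we mean an affine plane of order~$9$ whose parallel classes have been numbered $1,\dots,10$. For distinct points, $\delta(m,m')$ is the number of the class of the line joining them, and $\delta(m,m)=0$. A triple of directions is \defn{planar} if its entries are all equal, or are nonzero and pairwise distinct, or consist of $0$ and two equal directions.

\begin{theorem}[Lyndon \cite{Lyndon}]\label{t:lyndon}
Let $M$ be a nonempty set, and let $\delta\colon M\times M\to\Delta$ be symmetric and vanish exactly on the diagonal. Then $\delta$ comes from a plane on $M$ if and only if the directions of every triangle form a planar triple and the following holds.
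\begin{enumerate}[label=\textup{(P)}]
\item\label{P} If $(\delta(m,m'),d,d')$ is planar, there is a point $m''$ with $\delta(m',m'')=d$ and $\delta(m'',m)=d'$.
\end{enumerate}
\end{theorem}

A \defn{dilatation} of a plane is a permutation preserving $\delta$. The plane $\F_9^2$ has a transitive group of dilatations, namely its translations. We also need a plane that does not.

\begin{lemma}\label{l:plane}
There is a plane $M_*$ whose group of dilatations is not transitive.
\end{lemma}

\begin{proof}
We use the following classical facts, for which see \cite{HP}. There is a non-Desarguesian projective plane of order~$9$, and a finite projective plane in which every line is a translation line is Desarguesian. So by deleting a suitable line we obtain an affine plane $M_*$ of order~$9$ that is not a translation plane. Further, a dilatation fixing two points is the identity, and the identity and the fixed-point-free dilatations form a group, the group of translations.

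Suppose the group $\Gamma$ of dilatations of $M_*$ were transitive. Then exactly $81(|\Gamma|/81-1)=|\Gamma|-81$ of its nonidentity elements would fix a point. There would therefore be $81$ translations, and they would act transitively, a contradiction.
\end{proof}

We fix such a plane $M_*$ for the rest of the paper.

A \defn{domino system} is a triple $\cD=(D,H,V)$, where $D$ is a finite nonempty set and $H,V\subseteq D\times D$. We say that $\cD$ \defn{tiles} if there is a map $t\colon\Z^2\to D$ with $(t(i,k),t(i+1,k))\in H$ and $(t(i,k),t(i,k+1))\in V$ for all $i,k$. By compactness, it is enough to have such a map on $\N^2$.

\begin{theorem}[Berger \cite{Berger}]\label{t:berger}
The problem of whether a domino system tiles is $\Pi^0_1$-complete, and in particular undecidable.
\end{theorem}

\section{The algebra of a domino system}\label{s:algebra}

In this section we fix a domino system $\cD$ and define the table $\cA(\cD)$. We first define labels, which can encode either a tiling or a map into $M_*$. We then define the structure from which our representations will be assembled.

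\subsection{Labels}\label{ss:labels}

Let $W$ be the disjoint union of $D$ and $M_*\times M_*$. We extend $H$ and $V$ to $W$ by declaring that $(u,v)$ is $H$-related to $(u',v')$ when $v=v'$, and $V$-related when $u=u'$. No domino is related to a pair, in either order. Identify $W$ with $\Z_n$, where $n=|W|$, and let $e_j$, for $j\in\Z_n$, be the standard basis of $\Z_4^n$.

\begin{definition}
A \defn{label} is a tuple
\[
\ell=(\varepsilon,\mu,\kappa,d)\in\{1,-1\}\times\Z_n\times\Z_4^n\times\Delta .
\]
Its direction is $\dir\ell=d$. For $j\in\Z_n$, its \defn{$j$-reading} is $\mu+j\in W$. This reading is \defn{valid} if it is a domino or a pair $(u,v)$ with $\delta(u,v)=d$.

Let $\ell'=(\varepsilon',\mu',\kappa',d')$, where $\varepsilon'=-\varepsilon$, and suppose the $j$-readings of $\ell$ and $\ell'$ are valid. Then $\ell'$ \defn{follows $\ell$ horizontally} in \defn{mode} $j$ if
\[
\kappa'=\kappa+\varepsilon e_j\quad\text{and}\quad(\mu+j,\mu'+j)\in H,
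\]
and $\ell'$ \defn{follows $\ell$ vertically} in mode $j$ if
\[
\kappa'=\kappa-\varepsilon e_j\quad\text{and}\quad(\mu+j,\mu'+j)\in V.
\]
When the mode is not mentioned, we mean `in some mode'.
\end{definition}

A single label does not say how it should be read. The next lemma shows that a grid of labels does.

\begin{lemma}\label{l:grid}
Let $R$ and $C$ be nonempty, weakly connected digraphs in which every vertex has a successor. Let $\lambda$ assign a label to each member of $R\times C$, in such a way that $\lambda(x',y)$ follows $\lambda(x,y)$ horizontally whenever $x\to x'$, and $\lambda(x,y')$ follows $\lambda(x,y)$ vertically whenever $y\to y'$. Then either $\cD$ tiles, or there are maps $u\colon R\to M_*$ and $v\colon C\to M_*$ with
\[
\delta(u(x),v(y))=\dir\lambda(x,y)\qquad(x\in R,\ y\in C).
\]
\end{lemma}

\begin{proof}
Arcs $x\to x'$ and $y\to y'$ determine a square of four labels. Each side has a unique mode, determined by the change in $\kappa$. Let $\varepsilon$ be the first component of $\lambda(x,y)$. Comparing the changes in $\kappa$ along the two routes from $(x,y)$ to $(x',y')$ gives
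\[
\varepsilon e_{j_1}+\varepsilon e_{j_2}=-\varepsilon e_{j_3}-\varepsilon e_{j_4},
\]
where $j_1,\dots,j_4$ are the four modes. Four basis vectors of $\Z_4^n$ sum to zero only if they are equal. So each square has a single mode.

If one of the two arcs is replaced by an arc sharing a vertex with it, the new square shares a side with the old one. By connectedness, all squares have the same mode~$j$. Every pair $(x,y)$ lies on a square, so all $j$-readings are valid, and they respect $H$ and $V$ along all arcs. By connectedness again, either they are all dominoes or they are all pairs.

In the first case, infinite directed walks in $R$ and $C$ give a tiling of $\N^2$. In the second, the first coordinate of the reading is constant along arcs of $C$, and so depends only on $x$. Likewise the second depends only on $y$. These coordinates define $u$ and $v$, and validity gives the equation.
\end{proof}

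\begin{definition}
A \defn{sheet} over a plane $M$ is a map $f$ from $(\Z\times M)\times(\Z\times M)$ to labels such that, for all values of the variables:
\begin{itemize}
\item $f((i,m),(k,m'))$ has direction $\delta(m,m')$;
\item $f((i+1,m'),y)$ follows $f((i,m),y)$ horizontally;
\item $f(x,(k+1,m'))$ follows $f(x,(k,m))$ vertically.
\end{itemize}
The plane $M$ is \defn{admissible} if $M=M_*$ or $\cD$ tiles.
\end{definition}

\begin{lemma}\label{l:sheets}
Let $M$ be admissible, let $x_0=(i_0,m_0)$ and $y_0=(k_0,m_0')$, and let $\ell$ be a label of direction $\delta(m_0,m_0')$. Then some sheet over $M$ takes the value $\ell$ at $(x_0,y_0)$.
\end{lemma}

\begin{proof}
Write $x=(i,m)$ and $y=(k,m')$. If $M=M_*$, put $\theta(x,y)=(m,m')$. Otherwise choose a tiling $t$ and put $\theta(x,y)=t(i,k)$.

Let $\gamma\colon\Z^2\to\Z_4$ have period $2$ in each variable, with values $0,1,2,3$ at $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$ respectively. Then
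\[
\gamma(i+1,k)-\gamma(i,k)=(-1)^{i+k}=\gamma(i,k)-\gamma(i,k+1).
\]
If $\ell=(\varepsilon,\mu,\kappa,d)$, put $j=\theta(x_0,y_0)-\mu$ and
\[
f(x,y)=\bigl((-1)^{i-i_0+k-k_0}\varepsilon,\ \theta(x,y)-j,\ \kappa+\varepsilon\gamma(i-i_0,k-k_0)e_j,\ \delta(m,m')\bigr).
\]
The $j$-reading of $f(x,y)$ is $\theta(x,y)$, which is valid, so the conditions on a sheet hold in mode~$j$. Also $f(x_0,y_0)=\ell$.
\end{proof}

\subsection{The packet}\label{ss:packet}

Given a plane $M$, let
\[
P=\bigl(\{\sP,\sQ\}\cup(\{\sR,\sC\}\times\N\times\Z)\bigr)\times M\times\N .
\]
Each point $x\in P$ has a \defn{sort} $\sP$, $\sQ$, $\sR$, or $\sC$, and a \defn{position} $\pi(x)\in M$. Points of sort $\sR$ are \defn{rows}, and points of sort $\sC$ are \defn{columns}. A row or column also has a \defn{track} in $\N$ and a \defn{height} in $\Z$. The last coordinate only provides infinitely many duplicates of each point.

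The \defn{shape} of a pair $(x,y)$ of distinct points consists of their two sorts and, in one case, an integer called the \defn{offset}. That case is when $x$ and $y$ are both rows or both columns, have the same track, and have heights differing by at most $2$; the offset is then the height of $y$ minus the height of $x$. A shape is \defn{short} if it has offset $\pm1$, or if its two sorts are different and at least one of them is $\sP$ or $\sQ$. Any two points are joined by a path of at most two short pairs.

There are finitely many shapes. A triple of shapes is \defn{realised} if it consists of the shapes of $(x,y)$, $(y,z)$, $(z,x)$ for some distinct $x,y,z\in P$. The realised triples form a fixed finite list, independent of $M$ and $\cD$.

An \defn{inner type} consists of a shape and a direction, together with a label of that direction when the shape is $(\sR,\sC)$ or $(\sC,\sR)$. Its converse is obtained by reversing the shape. It is short if its shape is short. We write $\ell$ for the inner type of shape $(\sR,\sC)$ with label $\ell$. A \defn{row step} is an inner type between rows with offset $+1$, and a \defn{column step} is defined likewise.

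Now let $M$ be admissible. By Lemma~\ref{l:sheets}, countably many sheets suffice to place every label at every argument of the correct direction. List such sheets as $f_0,f_1,\dots$, with each occurring infinitely often. To a row $x$ of track $\rho$ and height $i$ and a column $y$ of track $\sigma$ and height $k$, assign the label
\[
f_{\rho+\sigma}((i,\pi(x)),(k,\pi(y))).
\]
Each pair of distinct points of $P$ now has an inner type, with direction $\delta(\pi(x),\pi(y))$. We call $P$, with these types, the \defn{standard packet}. The choice of the $f_i$ ensures the following.
\begin{enumerate}[label=(L)]
\item\label{L} For each row $x$, each $m\in M$, and each label $\ell$ of direction $\delta(\pi(x),m)$, some column at position $m$ has label $\ell$ with $x$. The same holds with rows and columns exchanged.
\end{enumerate}

\subsection{The table}

\begin{definition}\label{d:table}
The types of $\cA(\cD)$, each with a direction and a \defn{length} $|a|$, are:
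\begin{itemize}
\item $1'$, of direction $0$ and length $0$;
\item the inner types, of length $1$ if short and $2$ otherwise;
\item the \defn{outer} types $[a,b,d]$, of direction $d$ and length $2$, where $a,b$ are short and $(\dir a,\dir b,d)$ is planar; we put $[a,b,d]\cv=[b\cv,a\cv,d]$;
\item the self-converse \defn{remote} types $\infty_d$, of direction $d\in\Delta$ and length $3$.
\end{itemize}
A \defn{mismatch} is a triple obtained by rotations and reversals from either
\begin{itemize}
\item $(s,\ell',\ell\cv)$, where $s$ is a row step and $\ell'$ does not follow $\ell$ horizontally; or
\item $(\ell,s,{\ell'}\cv)$, where $s$ is a column step and $\ell'$ does not follow $\ell$ vertically.
\end{itemize}
A triple of nonidentity types is consistent if its directions form a planar triple and one of the following holds.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} All three types are inner, at least two are short, and the triple of shapes is realised.
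\item\label{C2} It is a rotation of a triple $(a,b,[a,b,d]\cv)$.
\item\label{C3} At most one of the types is short, and the triple is not a mismatch.
\end{enumerate}
\end{definition}

These conditions are invariant under rotation and reversal, so $\cA(\cD)$ is a table. It is computable from $\cD$, and does not depend on any choice of an admissible plane or of sheets.

\begin{lemma}\label{l:packet}
Let $P$ be the standard packet over an admissible plane.
\begin{enumerate}[\textup{(a)}]
\item The types of every triangle in $P$ form a consistent triple.
\item If $(a,b,c)$ is consistent by \ref{C1}, every pair of type $a$ in $P$ has a witness for $(b,c)$ in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a triangle with at least two short sides satisfies \ref{C1}. Any other satisfies \ref{C3}, since the definition of a sheet excludes mismatches.

For (b), let $(x,y)$ have type $a$. We first find a point $z$ giving the correct shapes. Shapes are preserved by permuting the tracks of either sort, by shifting the heights within a track, and by permuting points that differ only in their last two coordinates. The group generated by these maps is transitive on the pairs of each shape, except for the shapes $(\sR,\sR)$ and $(\sC,\sC)$ without offset. In the exceptional cases $b$ and $c$ are short, and the points forming short pairs with both $x$ and $y$ are always exactly those of sorts $\sP$ and $\sQ$. So in every case, $z$ exists because the triple of shapes is realised.

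By \ref{P} we can change the position of $z$ to obtain the correct directions, using a duplicate to keep $z\ne x,y$. Finally, suppose $b$ or $c$ carries a label. Then the other two types are short, so one of $x,y$ has sort $\sP$ or $\sQ$, and $z$ may be replaced by any point of the same sort and position. By \ref{L}, one such point gives the correct label.
\end{proof}

\section{Building representations}\label{s:build}

In this section we glue copies of the standard packet together to form representations. Fix an admissible plane $M$ and the standard packet $P$ over it.

\subsection{Assemblies}

Consider a nonempty set $X$ with a position map $\pi\colon X\to M$ and a family of subsets called \defn{packets}. Each packet carries inner types making it isomorphic to $P$, and the type of a pair $(x,y)$ in a packet is required to have direction $\delta(\pi(x),\pi(y))$. The isomorphism with $P$ need only preserve types. The \defn{skeleton} is the graph on $X$ formed by the short pairs of all the packets. Suppose that the following holds.
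\begin{enumerate}[label=(A1)]
\item\label{A1} Two distinct packets share at most one point, and every cycle of length at most $4$ in the skeleton lies in a single packet.
\end{enumerate}

Let $x,w,y$ be a path in the skeleton whose two edges lie in different packets. Then $x$ and $y$ lie in no common packet. Indeed, such a packet could not contain $w$, since it would then equal both of the given packets. So a path of length at most $2$ from $x$ to $y$ within it would complete a cycle forbidden by \ref{A1}. It follows also that $w$ is the only common neighbour of $x$ and $y$.

We can therefore define a type for every pair. Put $\tau(x,x)=1'$. For distinct $x,y$, with $d=\delta(\pi(x),\pi(y))$, let $\tau(x,y)$ be
\begin{itemize}
\item their inner type, if they lie in a common packet;
\item $[\tau(x,w),\tau(w,y),d]$, if they are joined by a path $x,w,y$ as above;
\item $\infty_d$ otherwise.
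\end{itemize}
Thus $|\tau(x,y)|$ is the smaller of $3$ and the distance from $x$ to $y$ in the skeleton.

\begin{definition}
The structure $X$ is an \defn{assembly} if it satisfies \ref{A1} and
\begin{enumerate}[label=(A2)]
\item\label{A2} no triangle of $X$ is a mismatch.
\end{enumerate}
An \defn{extension} of $X$ is an assembly obtained by adding points and packets, without changing $\pi$ or $\tau$ on $X$.
\end{definition}

Every assembly satisfies (R1) and \ref{R2}. For a triangle with two short sides is consistent by Lemma~\ref{l:packet}(a) or by \ref{C2}, according as those sides lie in one packet or two, and the other nondegenerate triangles satisfy \ref{C3}. Since the definitions involve finitely many points at a time, the union of a chain of extensions is an extension of each member.

\begin{lemma}\label{l:tree}
Let $X$ be a union of assemblies $X_i$ whose position maps agree. Suppose the bipartite graph joining each index $i$ to the points of $X_i$ is a forest. Then $X$, with all the packets of the $X_i$, is an extension of each $X_i$.
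\end{lemma}

\begin{proof}
Two of the $X_i$ share at most one point. Every cycle in the skeleton, and every triangle of inner types, lies in a single $X_i$. Every simple path between two points of $X_i$ stays in $X_i$. The conclusion follows.
\end{proof}

A \defn{demand} in an assembly is a tuple $(x,y,b,c)$ such that $(\tau(x,y),b,c)$ is consistent. To meet demands we use the following pieces. Let $y,z$ be distinct points with positions, and let $b\ne1'$ have direction $\delta(\pi(y),\pi(z))$. A \defn{link} of type $b$ from $y$ to $z$ consists of:
\begin{itemize}
\item if $b$ is inner, a packet in which $(y,z)$ has type $b$ and all other points are new;
\item if $b=[b_1,b_2,d]$, a new point $w$, a link of type $b_1$ from $y$ to $w$, and a link of type $b_2$ from $w$ to $z$;
\item if $b$ is remote, nothing.
\end{itemize}
Links always exist. In the first case, $P$ contains a pair of type $b$ at the given positions, by \ref{L} if $b$ has a label. In the second, \ref{P} supplies a position for $w$.

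\begin{lemma}\label{l:demand}
Every demand in an assembly has a witness in some extension.
\end{lemma}

\begin{proof}
Let the demand be $(x,y,b,c)$ and put $a=\tau(x,y)$. If $b$ or $c$ is $1'$, then $y$ or $x$ is a witness. If \ref{C1} applies, there is a witness in the packet containing $x$ and $y$, by Lemma~\ref{l:packet}(b). If \ref{C2} applies and $a$ is outer, the common neighbour of $x$ and $y$ is a witness.

In the remaining cases we add a new point $z$, whose position is chosen by \ref{P} to give the directions of $b$ and $c$.

If $a=1'$, add a link of type $b$ from $y$ to $z$. If \ref{C2} applies and $a$ is short, add a link of type $b$ from $y$ to $z$ or a link of type $c$ from $z$ to $x$, whichever of these types is short. In both situations Lemma~\ref{l:tree} gives an extension, and $z$ is a witness by the definition of $\tau$.

Finally, suppose \ref{C3} applies. Then $x\neq y$, and
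\begin{equation}\label{e:lengths}
\text{any two of $|a|,|b|,|c|$ have sum at least $3$, and } |a|+|b|+|c|\ge5.
\end{equation}
Add both a link of type $b$ from $y$ to $z$ and a link of type $c$ from $z$ to $x$.

Distinct packets still share at most one point. A cycle lying neither in the old skeleton nor in a single packet must traverse both links and an old path from $x$ to $y$. Its length is at least $5$ by \eqref{e:lengths}, so \ref{A1} holds. A new simple path between old points has length at least $|b|+|c|\ge3$, so old pairs keep their types.

If $b$ is not remote then $\tau(y,z)=b$ by construction. If $b$ is remote, every path from $y$ to $z$ passes through $x$ and has length at least $|a|+|c|\ge3$, so again $\tau(y,z)=b$. Similarly $\tau(z,x)=c$.

It remains to check \ref{A2}. A new mismatch cannot lie in one packet, so its sides lie in three different packets, at least one of them new. A closed chain of packets that involves a new packet must involve all the new packets and at least one old one. Hence both links are single packets and the triangle is $x,y,z$. But $(a,b,c)$ is not a mismatch.
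\end{proof}

We call the new points and packets used in this proof an \defn{attachment} for the demand. The proof shows that any attachment of the stated form can be added to any assembly in which the pair $(x,y)$ has the given type and positions. So, adding them one at a time, we may add attachments for all the demands of a countable assembly, provided their new points are disjoint. The result is again a countable extension.

\begin{proposition}\label{p:rep}
For every $\cD$, the table $\cA(\cD)$ has a representation. In particular, it is a finite integral relation algebra.
\end{proposition}

\begin{proof}
Take $M=M_*$, which is always admissible. Start with a single point and no packets, and repeatedly add attachments for all current demands. The union after $\omega$ steps is an assembly satisfying \ref{R3}.
\end{proof}

\subsection{Assemblies on groups}

If $\cD$ tiles, we may instead use the plane $\F_9^2$, whose translations allow the construction to be carried out equivariantly.

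\begin{proposition}\label{p:free}
If $\cD$ tiles, then $\cA(\cD)$ has a representation over the free group of countably infinite rank.
\end{proposition}

\begin{proof}
Take $M=\F_9^2$. Call an assembly \emph{invariant} if its underlying set is a countable group $G$, its position map is a homomorphism to the additive group of $M$, and left translations permute its packets and preserve their types. Then left translations preserve $\tau$. The trivial group with no packets is an invariant assembly. We show that each invariant assembly $G$ has an invariant extension in which all its demands have witnesses.

Choose an attachment for each demand of the form $(1,y,b,c)$. For $g\in G$, take a copy of this attachment with $\pi(g)$ added to all positions. Since this does not change directions, the copy is an attachment for $(g,gy,b,c)$. Adding all these copies, with disjoint new points, gives a countable extension $X$ in which every demand of $G$ has a witness. The group $G$ acts freely on $X$, permuting the packets and preserving their types, and
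\[
\pi(gx)=\pi(g)+\pi(x)\qquad(g\in G,\ x\in X).
\]

Let $x_0=1,x_1,x_2,\dots$ represent the orbits. Let $G'$ be the free product of $G$ with the free group on $g_1,g_2,\dots$, and put $g_0=1$. Identify $X$ with a subset of $G'$ by $gx_i\mapsto gg_i$. By the displayed equation, $\pi$ extends from $X$ to a homomorphism $G'\to M$.

For $h\in G'$, transporting the packets of $X$ by left multiplication makes $hX$ an assembly with this position map, and this assembly depends only on the coset $hG$. The graph joining each coset $hG$ to the points of $hX$ has exactly the edges $\{hG,hg_i\}$, for $h\in G'$ and $i\ge0$. It is a tree: it is the Bass--Serre tree \cite[Chapter~I, \S5]{Serre} of the graph of groups with two vertices, carrying $G$ and the trivial group, joined by one edge with trivial group for each $i$. By Lemma~\ref{l:tree}, the union of the assemblies $hX$ is an assembly on $G'$ extending $X$. It is invariant by construction.

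Iterate, starting from the trivial group. The union is an invariant assembly satisfying \ref{R3}, and its underlying group is free of countably infinite rank.
\end{proof}

\section{Permutational representations and undecidability}\label{s:converse}

We now show that, in the absence of a tiling, the use of $M_*$ in Proposition~\ref{p:rep} was unavoidable.

Let $(X,\tau)$ be any representation of $\cA(\cD)$, and put $\delta(x,y)=\dir\tau(x,y)$. Since the directions of every triangle are planar, $\delta(x,y)=0$ is an equivalence relation, and $\delta$ passes to the quotient $\overline X$. Condition \ref{P} holds in $\overline X$, because $(a,\infty_d,\infty_{d'})$ is consistent whenever its directions are planar. So $\overline X$ is a plane, by Theorem~\ref{t:lyndon}. We write $\overline x$ for the class of $x$.

\begin{proposition}\label{p:converse}
If $\cD$ does not tile, there is a direction-preserving bijection from $\overline X$ to $M_*$.
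\end{proposition}

\begin{proof}
We say that a pair in $X$ has a given shape if its type is an inner type of that shape. Choose $p,q\in X$ such that $(p,q)$ has shape $(\sP,\sQ)$. Let
\begin{align*}
R'&=\{x\mid (p,x)\text{ has shape }(\sP,\sR)\text{ and }(q,x)\text{ has shape }(\sQ,\sR)\},\\
C'&=\{y\mid (p,y)\text{ has shape }(\sP,\sC)\text{ and }(q,y)\text{ has shape }(\sQ,\sC)\}.
\end{align*}
Both sets are nonempty, by \ref{C1} and \ref{R3}.

We use the following consequence of Definition~\ref{d:table}.
\begin{enumerate}[label=($*$)]
\item\label{star} Suppose two distinct points are joined by two paths, each consisting of two short pairs, and the two paths have different sequences of types. Then the type of the two points is inner, and its sorts are the end sorts of either path.
\end{enumerate}
Indeed, by \ref{R2} each path forms a triangle satisfying \ref{C1} or \ref{C2}. An outer type determines the types along the path, so it is \ref{C1} that holds.

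Let $x\in R'$, and let $(\delta(p,x),d,d')$ be planar. By \ref{C1} and \ref{R3} there is an $x'$ such that $\tau(x,x')$ is the row step of direction $d$, and $(p,x')$ has shape $(\sP,\sR)$ and direction $d'$. Then $x'\ne q$, and applying \ref{star} to the paths $q,p,x'$ and $q,x,x'$ shows that $x'\in R'$.

Regard $R'$ as a digraph whose arcs are the row steps, and let $R$ be the set of vertices reachable from some fixed vertex. By the previous paragraph, every $x\in R$ has successors of the following kinds:
\begin{itemize}
\item a successor in the class $\overline p$;
\item if $\overline x=\overline p$, a successor outside $\overline p$ whose class lies on any prescribed line through $\overline p$;
\item if $\overline x\ne\overline p$, a successor in any prescribed class off the line through $\overline p$ and $\overline x$, since such a class is determined by its directions from these two.
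\end{itemize}
Taking such steps in this order, we see that $R$ meets every class. In the same way, using column steps, we obtain a weakly connected digraph $C\subseteq C'$ that meets every class and in which every vertex has a successor.

Let $x\in R$ and $y\in C$. They are distinct, and by \ref{star}, applied to the paths $x,p,y$ and $x,q,y$, the type $\tau(x,y)$ is a label. No triangle is a mismatch, so these labels satisfy the hypothesis of Lemma~\ref{l:grid}. As $\cD$ does not tile, there are $u\colon R\to M_*$ and $v\colon C\to M_*$ with
\[
\delta(u(x),v(y))=\delta(x,y)\qquad(x\in R,\ y\in C).
\]
In particular, $u(x)=v(y)$ whenever $\overline x=\overline y$. Since $R$ and $C$ both meet every class, $u$ and $v$ induce one and the same map $\overline X\to M_*$, and this map preserves $\delta$. It is therefore injective, and both planes have $81$ points.
\end{proof}

Putting the three propositions together gives our main theorem.

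\begin{theorem}\label{t:main}
From a domino system $\cD$ one can compute a finite, integral, representable relation algebra $\cA(\cD)$ for which the following are equivalent.
\begin{enumerate}[\textup{(a)}]
\item $\cD$ tiles.
\item $\cA(\cD)$ has a representation over the free group of countably infinite rank.
\item $\cA(\cD)$ is a group relation algebra.
\item $\cA(\cD)$ is permutational.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra is representable by Proposition~\ref{p:rep}. Proposition~\ref{p:free} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) is immediate. For (d)$\Rightarrow$(a), let $(X,\tau)$ be a permutational representation. Its automorphisms induce a transitive group of dilatations of $\overline X$. So there is no direction-preserving bijection from $\overline X$ to $M_*$, and $\cD$ tiles by Proposition~\ref{p:converse}.
\end{proof}

\begin{corollary}\label{c:main}
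The problems of whether a finite relation algebra is a group relation algebra, and of whether it is permutational, are $\Pi^0_1$-complete. For neither problem is there an algorithm that answers correctly on all finite integral representable algebras.
\end{corollary}

\begin{proof}
Hardness and the second assertion follow from Theorems~\ref{t:berger} and~\ref{t:main}. For the upper bound, first test that the algebra is integral. The existence of a representation over a group, or of a representation with a transitive group action preserving it, is then the satisfiability of a first-order sentence computable from the table. This is a $\Pi^0_1$ condition by the completeness theorem.
\end{proof}

\begin{corollary}\label{c:logic}
No sentence of first-order or higher-order logic is true in all finite group relation algebras and false in all finite integral representable algebras that are not permutational.
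\end{corollary}

\begin{proof}
Evaluating such a sentence in $\cA(\cD)$ would decide whether $\cD$ tiles.
\end{proof}

\section{Representations over the integers}\label{s:Z}

In this section we adapt the construction to commutative algebras, and prove the following.

\begin{theorem}\label{t:Z}
From a domino system $\cD$ one can compute a finite, commutative, integral relation algebra that has a representation over $\Z$ if $\cD$ tiles, and no representation at all otherwise.
\end{theorem}

Planes play no part here. Throughout the section we use Sections~\ref{ss:labels} and~\ref{ss:packet} with $W=D$, with $\Delta=\{0\}$, and with $M$ a single point. The same proofs show that the hypothesis of Lemma~\ref{l:grid} now implies that $\cD$ tiles, and that if $\cD$ tiles then $P$ can be labelled so as to satisfy \ref{L} and contain no mismatch. The set $P$ and its shapes are available whether or not $\cD$ tiles.

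\subsection{The commutative table}

Take countably many disjoint copies of $P$, and form the free abelian group on all their points. An \defn{edge} is an element $y-x$, where $(x,y)$ is a short pair within one copy; its type is the type of $(x,y)$. Let $F$ be the subgroup generated by the edges. For $w\in F$, let $|w|$ be the least number of edges with sum $w$. This length is additive over the copies. For $|w|\le2$, put
\[
S(w)=\{(a,b)\mid w=e+e'\text{ for some edges $e,e'$ of types $a,b$}\}.
\]
Call $w$ \defn{labelled} if $w=y-x$, where $x$ and $y$ lie in one copy and $(x,y)$ has shape $(\sR,\sC)$ or $(\sC,\sR)$.

We give $0$ the type $1'$, and an unlabelled element $w$ of length $2$ the type $S(w)$. When $\cD$ tiles, we give a labelled element $y-x$ the type of $(x,y)$ in the standard packet.

\begin{definition}
The types of the table $\cB(\cD)$ are $1'$; the short types; the sets $S(w)$ for unlabelled $w$ of length $2$; the types $\ell$ and $\ell\cv$ for all labels $\ell$; and one self-converse type $\infty$. Their lengths are $0$, $1$, $2$, $2$, and $3$ respectively, and $S(w)\cv=S(-w)$.

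A triple of nonidentity types with at least two short members is consistent if there are three elements of $F$ of these types with sum $0$. For this purpose a labelled element counts as having every type of its shape. A triple of nonidentity types with at most one short member is consistent if no permutation of it is a mismatch.
\end{definition}

The sets $S(w)$, and the consistent triples of the first kind with their labels ignored, form a fixed finite list. Hence $\cB(\cD)$ is computable from $\cD$. Consistency is invariant under all permutations, so the algebra is commutative.

The shape-preserving permutations of each copy, together with the permutations of the copies, act on $F$ and are transitive on the edges of each type. It follows that $S(w)$ is the same for all edges of a given type. It is also the same for all labelled elements of a given shape, since their only decompositions are $y-x=(z-x)+(y-z)$, in either order, with $z$ of sort $\sP$ or $\sQ$. So each type $c\ne\infty$ has a well-defined set $S(c)$. Putting $S(\infty)=\emptyset$, we have for short $a,b$ that
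\begin{equation}\label{e:S}
(a,b,c\cv)\text{ is consistent}\iff(a,b)\in S(c).
\end{equation}

\begin{lemma}\label{l:Bconverse}
If $\cB(\cD)$ has a representation, then $\cD$ tiles.
\end{lemma}

\begin{proof}
We follow the proof of Proposition~\ref{p:converse}, ignoring directions. Only its uses of \ref{star} need a new justification, and by \eqref{e:S} they reduce to computations in $F$. Below, the letters $p,q,x,y$, with or without decorations, denote points of sorts $\sP,\sQ,\sR,\sC$ respectively, and each bracket is an edge.

For the first use, suppose
\[
w=(p-q)+(x-p')=(x_1-q')+(x_3-x_2).
\]
No point of sort $\sP$ occurs on the right, so $p=p'$. Thus $w=x-q$ is an edge of shape $(\sQ,\sR)$. The case of columns is the same. For the second use, suppose
\[
w=(p-x)+(y-p')=(q-x_1)+(y_1-q').
\]
Again $p=p'$, so $w=y-x$ is labelled, of shape $(\sR,\sC)$.

We therefore obtain digraphs $R$ and $C$ and a labelling of $R\times C$ without mismatches, as before. By Lemma~\ref{l:grid}, $\cD$ tiles.
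\end{proof}

\subsection{Mapping the packets into $\Z$}

Suppose now that $\cD$ tiles.

\begin{lemma}\label{l:formal}
Let $(a,b,c)$ be a consistent triple of nonidentity types with at least two short members. For every $w\in F$ of type $a$, there are $w_1,w_2\in F$ of types $b,c$ with $w+w_1+w_2=0$.
\end{lemma}

\begin{proof}
If $b$ and $c$ are short, this is \eqref{e:S}. Otherwise $a$ is short, and transitivity on edges supplies $w_1,w_2$ of the correct types, except possibly for a label. If one of them is labelled, then $w$ joins a point of sort $\sP$ or $\sQ$ to one end of the labelled pair. By \ref{L}, the other end can be chosen to give the correct label.
\end{proof}

\begin{proposition}\label{p:Z}
If $\cD$ tiles, then $\cB(\cD)$ has a representation over $\Z$.
\end{proposition}

\begin{proof}
We assign an integer to each point, and so define a homomorphism $\varphi\colon F\to\Z$, subject to two conditions.
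\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} If $0<|w|\le4$, then $\varphi(w)\ne0$.
\item\label{Z2} If the types of $h_1,h_2,h_3\in F$ form a mismatch, then $\varphi(h_1+h_2+h_3)\ne0$.
\end{enumerate}
By \ref{Z1}, an integer is the image of at most one $w$ with $|w|\le2$. We give it the type of this $w$, or the type $\infty$ if there is none, and we let $\tau(x,y)$ be the type of $y-x$.

Then (R1) holds. So does \ref{R2}: a triangle with two short sides lifts to a zero sum in $F$, and the other triangles are covered by \ref{Z2}. Lemma~\ref{l:formal} gives \ref{R3} for nonidentity triples with at least two short members. We shall also arrange the following.
\begin{enumerate}[label=(Z3)]
\item\label{Z3} If $k\neq 0$ has type $a$, and $(a,b,c)$ is a consistent triple of nonidentity types with at most one short member, then there are integers $k_1,k_2$ of types $b,c$ with $k+k_1+k_2=0$.
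\end{enumerate}
In particular $\infty$ will occur as the type of an integer, as every other type does. This gives \ref{R3} for triples involving $1'$, and so completes the proof.

\emph{The stages.}
Enumerate all triples $(k,b,c)$ with $k\in\Z\setminus\{0\}$ and $b,c\ne1'$. At the start of each stage, $\varphi$ is defined on finitely many \emph{old} copies and satisfies \ref{Z1} and \ref{Z2} there, so each integer has a current type. All but finitely many old points have pairwise distinct factorials as values, and infinitely many factorials are unused. Finitely many integers are \emph{frozen}, which means that their types must not change.

At the stage for $(k,b,c)$, freeze $k$ and let $a$ be its current type. If $(a,b,c)$ is not as in \ref{Z3}, do nothing more. Otherwise the inequalities \eqref{e:lengths} hold. Take the next four copies, and let $F_1$ and $F_2$ be the parts of $F$ on the first two and the last two of them.

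If $b\ne\infty$, choose $w_1\in F_1$ of type $b$ with some coefficient $\pm1$. This is possible: the only nonzero elements of length at most $2$ without such a coefficient are doubles $2e$ of edges, and $2e$ has the same type as the sum of two edges of the type of $e$ in different copies. If $b=\infty$, let $w_1$ be an auxiliary new generator. Choose $w_2$ in the same way, using $c$ and $F_2$.

Let $z$ be a generator with coefficient $\pm1$ in $w_2$, and let $m$ be large. Give all other new generators distinct unused factorials, each at least $m!$, leaving infinitely many factorials unused. Define $\varphi(z)$ by
\begin{equation}\label{e:relation}
k+\varphi(w_1)+\varphi(w_2)=0 .
\end{equation}

\emph{No other short relation arises.}
We claim that if $m$ is large enough, the following holds. Let $u$ be a sum of at most ten integers, each of which is, up to sign, frozen or the value of an old point. Let $v$ be a sum of at most ten new generators or their negatives. Then
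\begin{equation}\label{e:generic}
u+\varphi(v)=0\implies v=r(w_1+w_2)\text{ and }u=rk\text{ for some }r\in\Z .
\end{equation}
To see this, choose $r$ so that $z$ does not occur in $v'=v-r(w_1+w_2)$. Then $|r|\le10$, and $u-rk+\varphi(v')=0$ by \eqref{e:relation}. This equates a combination of distinct factorials to a member of a finite set that is independent of $m$. The absolute values of its coefficients have sum at most a constant $B$. If $v'\ne0$, the largest factorial with a nonzero coefficient is at least $m!$, so for $m>B$ the combination has absolute value at least $(m-B)(m-1)!$. For large $m$ this is impossible. So $v'=0$, which proves the claim.

Write each element $w$ of the part of $F$ now in use as $w=w_0+v_1+v_2$, with $w_0$ old and $v_i\in F_i$. Then $|w|=|w_0|+|v_1|+|v_2|$. If $v_1+v_2=r(w_1+w_2)$ with $r\neq0$, then $b,c\neq\infty$ and $v_i=rw_i$. In that case $|v_1|+|v_2|$ equals $|b|+|c|$ if $r=\pm1$, and is at least $4$ otherwise, since no proper multiple is an edge.

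\emph{Condition \ref{Z1}.}
Let $|w|\le4$ and $\varphi(w)=0$, and apply \eqref{e:generic}, so that $\varphi(w_0)=rk$. If $r=\pm1$, then $|w_0|\ge|a|$ and $|w|\ge|a|+|b|+|c|\ge5$. If $|r|\ge2$, then $w_0\ne0$ and again $|w|\ge5$. So $r=0$. Hence $w$ is old, and $w=0$.

\emph{Frozen integers.}
If a frozen integer equals $\varphi(w)$ with $|w|\le2$, then \eqref{e:generic} applies, and $r=0$ because $|b|+|c|\ge3$. So $w$ is old, and no frozen integer changes its type.

\emph{The witnesses.}
If $b\ne\infty$, then $\varphi(w_1)$ has type $b$. Suppose $b=\infty$ and $\varphi(w_1)=\varphi(w)$ with $|w|\le2$. Apply \eqref{e:generic} to $v=v_1+v_2-w_1$. The coefficient of the auxiliary generator $w_1$ gives $r=-1$, so $v_2=-w_2$ and $\varphi(w_0)=-k$. Then $c\ne\infty$ and $|w|\ge|a|+|c|\ge3$, a contradiction. Thus $\varphi(w_1)$ has type $b$ in every case, and likewise $\varphi(w_2)$ has type $c$.

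\emph{Condition \ref{Z2}.}
Suppose $h_1,h_2,h_3$ violate it. Each is a difference of two points in one copy. Apply \eqref{e:generic} to $w=h_1+h_2+h_3$.

If $r\ne0$, then $w_0,v_1,v_2$ are all nonzero, so they are $h_1,h_2,h_3$ in some order. Hence $r=\pm1$, and their types are $a,b,c$ or $a\cv,b\cv,c\cv$. This contradicts the consistency of $(a,b,c)$.

If $r=0$, then $\varphi(w_0)=0$ and $v_1=v_2=0$. No single $h_i$ has value $0$, so all three are old, or all three lie in the same $F_i$. The former is excluded by induction. In the latter case $h_1+h_2+h_3=0$ in $F$, so in some order they are the sides of a triangle in one copy of $P$. This is impossible, since $P$ has no mismatch, and the shapes in a mismatch determine which of its two labels is required to follow the other.

We end the stage by freezing $\varphi(w_1)$ and $\varphi(w_2)$, which secures \ref{Z3} for $(k,b,c)$ by \eqref{e:relation}. Every stage with $b=c=\infty$ uses new copies, so in the limit $\varphi$ is defined on all of $F$.
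\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Z}]
Compute $\cB(\cD)$ and test the relation algebra axioms. If they hold, output $\cB(\cD)$; it is as required by Lemma~\ref{l:Bconverse} and Proposition~\ref{p:Z}. If they fail, then $\cD$ does not tile, by Proposition~\ref{p:Z}. In that case output a fixed finite, commutative, integral relation algebra that is not representable, such as one of those in \cite{Lyndon}.
\end{proof}

\begin{corollary}\label{c:classes}
Let $\mathcal G$ be any class of groups, at least one of which has an element of infinite order. Then it is undecidable whether a finite relation algebra has a representation over a member of $\mathcal G$.
\end{corollary}

\begin{proof}
Form a table $\cB^+$ from $\cB(\cD)$ by adding a self-converse type $o$, and declaring a triple involving $o$ consistent when $o$ occurs in it at least twice. In a representation of $\cB^+$, the pairs not of type $o$ form an equivalence relation, each class of which is a representation of $\cB(\cD)$. So if $\cB^+$ is representable, then $\cD$ tiles.

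Conversely, suppose $\cD$ tiles. Some $G\in\mathcal G$ has an infinite cyclic subgroup $Z$ of index at least $3$. Give the elements of $Z$ their types from Proposition~\ref{p:Z}, give all other elements the type $o$, and let $\tau(x,y)$ be the type of $x^{-1}y$. Each left coset of $Z$ is then a representation of $\cB(\cD)$, and as there are at least three cosets, $\tau$ is a representation of $\cB^+$ over $G$.

Thus $\cD$ tiles if and only if $\cB^+$ is a relation algebra with a representation over a member of $\mathcal G$.
\end{proof}

The algebras of Theorem~\ref{t:main} do not distinguish group representations from permutational ones, so our results do not give an algorithmic counterpart of McKenzie's theorem. We close with that question.

\begin{problem}
Is there an algorithm that, given a finite permutational relation algebra, decides whether it is a group relation algebra?
\end{problem}

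\end{document}
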